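\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\D}{\Delta}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Sch}{\mathcal{S}}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of removability and superharmonicity for fractional Lane--Emden equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\gamma\in(0,\frac n2)$ and let $\Sigma\subset\R^n$ be a compact set of Assouad dimension $\mathbf d<n-2\gamma$. Ao, Gonz\'alez, Hyder and Wei proved that, for $p>\frac{n-\mathbf d}{n-\mathbf d-2\gamma}$, every non-negative solution of
$$(-\D)^\gamma u=fu^p\quad\text{in }\R^n\setminus\Sigma$$
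satisfies the equation across $\Sigma$. We give a short proof, in which the equation is tested only with translates and dilates of one bump function. This yields a universal bound for the averages of $u$, from which the theorem follows by integration. The same bound covers the borderline exponent and gives the positivity of $(-\D)^\sigma u$ for $0<\sigma<\gamma$.
\end{abstract}

\section{Introduction and statement of results}

Let $\gamma\in(0,\frac n2)$, $p>1$, and let $\Sigma\subset\R^n$ be compact. This note concerns the equation
\begin{equation}\label{eq}
(-\D)^\gamma u=fu^p,\quad u\geq0,\qquad\text{in }\R^n\setminus\Sigma,
\end{equation}
where $(-\D)^\gamma$ is the Fourier multiplier $|\xi|^{2\gamma}$. Throughout, $f$ is measurable and $\Lambda^{-1}\leq f\leq\Lambda$ for some constant $\Lambda$. For $\sigma>0$ we write $L_\sigma(\R^n)$ for the space of functions that are integrable against $(1+|x|)^{-n-2\sigma}$. By a \emph{solution} of \eqref{eq} we mean a non-negative $u\in L_\gamma(\R^n)\cap L^p_{loc}(\R^n\setminus\Sigma)$ such that
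\begin{equation}\label{weak}
\int_{\R^n}u\,(-\D)^\gamma\vp\,dx=\int_{\R^n}fu^p\vp\,dx
\end{equation}
for all $\vp\in C_c^\infty(\R^n\setminus\Sigma)$. The left hand side makes sense because of the standard decay estimate
\begin{equation}\label{decay}
|(-\D)^\sigma\vp(x)|\leq C(1+|x|)^{-n-2\sigma},\qquad \vp\in\Sch(\R^n),\ \sigma>0.
\end{equation}

When $p=\frac{n+2\gamma}{n-2\gamma}$, positive solutions correspond to conformal metrics on $\R^n\setminus\Sigma$ with fractional curvature $f$, see \cite{CG}. A first step in their study is to extend the equation across $\Sigma$. The main theorem of Ao, Gonz\'alez, Hyder and Wei does this for all orders $\gamma$ and without any smoothness of $\Sigma$.

\begin{thm}[{\cite[Theorem 1.5]{AGHW}}]\label{thm-main}
Suppose that $\Sigma$ has Assouad dimension $\mathbf d<n-2\gamma$ and that
$$p>\frac{n-\mathbf d}{n-\mathbf d-2\gamma}.$$
Then every solution $u$ of \eqref{eq} belongs to $L^p_{loc}(\R^n)$ and satisfies \eqref{weak} for all $\vp\in\Sch(\R^n)$.
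\end{thm}

Our purpose is to give a simpler proof. We use the notation
$$d(x)=\operatorname{dist}(x,\Sigma),\qquad \NN_r=\{d\leq r\},\qquad p'=\frac p{p-1},\qquad\alpha=\frac{2\gamma}{p-1},$$
with $d\equiv\infty$ if $\Sigma$ is empty. Note that $\alpha+2\gamma=\alpha p=2\gamma p'$.

The proof in \cite{AGHW} rests on a pointwise estimate for the fractional Laplacian of a cutoff around $\Sigma$. That estimate comes from the co-area formula, a decomposition into annuli, and a theorem of K\"aenm\"aki, Lehrb\"ack and Vuorinen \cite{KLV} on the surface measure of $\partial\NN_r$. Two absorption arguments, linked by a sum over dyadic shells, then give $u\in L^p_{loc}$, and a duality argument removes the cutoff. For a point singularity, this scheme is also followed by Yang \cite{Yang} and by L\"u and Xu \cite{LX}. For integer $\gamma$ and the conformal exponent, Du and Yang \cite[Proposition 2.1]{DY} have a shorter argument that needs only the upper Minkowski dimension. It applies the Leibniz rule to a power of the cutoff, so it depends on the operator being local.

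Here we mollify the equation instead. With $P_r(x)=r^{2\gamma}(r+|x|)^{-n-2\gamma}$, one application of H\"older's inequality gives
\begin{equation}\label{universal}
P_r*u\leq Cr^{-\alpha}\,P_r*\big(\max\{1,r/d\}^{s}\big)\qquad\text{in }\R^n
\end{equation}
for all $r>0$ and any fixed $s>\alpha$. The constant depends on neither $u$ nor $\Sigma$, and $\Sigma$ only has to be a null set. Integrating \eqref{universal} over $\NN_r$, we see that the part of the mollified equation that meets $\Sigma$ tends to zero in $L^1$. No cutoff has to be estimated, and the geometry enters only through the volume of $\NN_r$, which is read off from the definition of dimension. A few more lines give the borderline case.

\begin{thm}\label{thm-volume}
The conclusion of Theorem \ref{thm-main} holds whenever $p>1$ and $|\NN_r|\leq Cr^{2\gamma p'}$ for $0<r\leq1$.
\end{thm}

In particular, the Assouad dimension in Theorem \ref{thm-main} may be replaced by the upper Minkowski dimension. For finite sets and compact submanifolds, with or without corners, one may also take $p=\frac{n-\mathbf d}{n-\mathbf d-2\gamma}$. This recovers Theorems 1.1 and 1.4 and Remark 1.6 of \cite{AGHW}.

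Used for large $r$, the bound \eqref{universal} also gives the superharmonicity property of \cite[Theorem 1.9 and Corollary 1.10]{AGHW}, which is proved there by a bootstrap on the growth of $u$ and a Liouville theorem. For $0<\beta<n$ let $I_\beta g=c_{n,\beta}|x|^{\beta-n}*g$ be the Riesz potential, with symbol $|\xi|^{-\beta}$, and let $I_0$ be the identity.

\begin{thm}\label{thm-super}
Let $u$ be as in Theorem \ref{thm-main} or \ref{thm-volume}; if $\Sigma=\emptyset$, any $p>1$ is allowed. Then $u=I_{2\gamma}(fu^p)$ a.e. For every $\sigma\in(0,\gamma)$ we have $u\in L_\sigma(\R^n)$ and, as distributions,
$$(-\D)^\sigma u=I_{2\gamma-2\sigma}(fu^p).$$
The right hand side is positive everywhere unless $u=0$ a.e.
\end{thm}

Earlier results of this type are due to Wei and Xu \cite{WX} for integer $\gamma$, and to Cao, Dai and Qin \cite{CDQ} for classical solutions of fractional equations. See \cite{Yang} for equations with weights.

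Several ideas below are borrowed. Closing a test function estimate by H\"older's inequality is the method of Baras and Pierre \cite{BP} and of Mitidieri and Pohozaev \cite{MP}. Weights with polynomial decay were used for non-local operators by Bonforte and V\'azquez \cite{BV} and by D'Abbicco and Fujiwara \cite{DF}. The observation that one can afford to lose a factor $t^{-2\gamma}$ at distance $t$ from $\Sigma$ underlies the dyadic sum in \cite{AGHW}. To our knowledge, the bound \eqref{universal} and the route through it are new.

Section \ref{sec-apriori} contains the proof of \eqref{universal}. Theorems \ref{thm-main} and \ref{thm-volume} are deduced in Section \ref{sec-distr}, and Theorem \ref{thm-super} in Section \ref{sec-super}. For completeness, the Appendix recalls a proof of \eqref{decay}.

\section{An a priori estimate}\label{sec-apriori}

Let $u$ be a solution of \eqref{eq}, and put $F=fu^p$ and $P(x)=(1+|x|)^{-n-2\gamma}$. For a kernel $g$ we write $g_r=r^{-n}g(\cdot/r)$, which agrees with the definition of $P_r$ above. The weight $P$ satisfies
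\begin{equation}\label{weight}
P(x)\leq CP(y)\quad\text{if }|x-y|\leq1,\qquad\qquad P_r*P\leq CP\quad\text{if }0<r\leq1.
\end{equation}
For the second inequality, consider $\int P_r(y)P(x-y)\,dy$. We have $P(x-y)\leq CP(x)$ where $|y|\leq\frac{1+|x|}2$, and $P_r(y)\leq CP(x)$ elsewhere. In each region the remaining factor has integral at most $\|P\|_{L^1}$.

Fix a radial $\rho\in C_c^\infty(B_1)$ with $\rho\geq0$ and $\int\rho=1$. Then $K:=(-\D)^\gamma\rho$ is radial, and $|K|\leq CP$ by \eqref{decay}. If $d(x)>r$ we may take $\vp=\rho_r(x-\cdot)$ in \eqref{weak}, so
\begin{equation}\label{mollified}
\rho_r*F=r^{-2\gamma}K_r*u\qquad\text{on }\{d>r\}.
\end{equation}

\begin{prop}\label{prop}
Assume that $|\Sigma|=0$ and let $s>\alpha$. Then \eqref{universal} holds for every $r>0$, with $C=C(n,\gamma,p,s,\Lambda)$.
\end{prop}

\begin{proof}
The function $r^\alpha u(x+r\,\cdot)$ solves \eqref{eq} with coefficient $f(x+r\,\cdot)$ and singular set $(\Sigma-x)/r$, whose distance function is $d(x+r\,\cdot)/r$. It is therefore enough to prove \eqref{universal} at the origin and for $r=1$, where it reads
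\begin{equation}\label{unit}
M:=\int_{\R^n}uP\,dx\leq C\int_{\R^n}w^{-s}P\,dx,\qquad w:=\min\{1,d\}.
\end{equation}

Let $0<t\leq1$. If $d(y)>t$, then $B_{t/2}(y)\subset\{d>t/2\}$. Hence Tonelli's theorem, \eqref{weight} and \eqref{mollified} give
\begin{equation}\label{level}
\begin{split}
\int_{\{d>t\}}u^pP\,dx&\leq C\int_{\{d>t/2\}}(\rho_{t/2}*F)\,P\,dx\\
&\leq Ct^{-2\gamma}\int_{\R^n}u\,(P_{t/2}*P)\,dx\leq Ct^{-2\gamma}M.
\end{split}
\end{equation}
Set $a=s(p-1)$, so that $a>2\gamma$. Multiplying \eqref{level} by $at^{a-1}$ and integrating over $t\in(0,1)$, we get $\int u^pw^aP\,dx\leq CM$. Since $w>0$ a.e.\ and $ap'/p=s$, H\"older's inequality yields
$$M\leq(CM)^{1/p}\left(\int_{\R^n}w^{-s}P\,dx\right)^{1/p'}.$$
Finally $M<\infty$ because $u\in L_\gamma(\R^n)$, and \eqref{unit} follows.
\end{proof}

\section{Distributional solutions}\label{sec-distr}

We now let $r\to0$ in \eqref{mollified}. On the excluded set $\NN_r$, the $L^1$ norm of the right hand side is at most a constant times
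$$E(r):=r^{-2\gamma}\int_{\NN_r}P_r*u\,dx.$$

\begin{lem}\label{lem-error}
If $\kappa>\alpha$ and $|\NN_r|\leq Cr^\kappa$ for $0<r\leq1$, then $E(r)\leq Cr^{\kappa-2\gamma p'}$ for $0<r\leq1$.
\end{lem}

\begin{proof}
The hypothesis implies $|\Sigma|=0$. Choose $s\in(\alpha,\kappa)$ and integrate \eqref{universal} over $\NN_r$. Since $\max\{1,r/d\}^s\leq1+(r/d)^s\chi_{\NN_r}$ and $\|P_r\|_{L^1}=\|P\|_{L^1}$,
$$r^{2\gamma p'}E(r)\leq C\int_{\NN_r}\Big(\frac rd\Big)^sdx=C\left(|\NN_r|+s\int_0^1|\NN_{tr}|\,\frac{dt}{t^{s+1}}\right)\leq Cr^\kappa,$$
as claimed.
\end{proof}

\subsection{Sets of small Assouad dimension}

The Assouad dimension of $\Sigma$ is the infimum of all $\lambda\geq0$ for which there is $C$ with the following property: for $0<r<R$, the part of $\Sigma$ in any ball of radius $R$ can be covered by $C(R/r)^\lambda$ balls of radius $r$.

\begin{proof}[Proof of Theorem \ref{thm-main}]
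The assumption on $p$ means that $2\gamma p'<n-\mathbf d$. Fix $\kappa$ strictly between these two numbers. For $r\leq1$ the bounded set $\Sigma$ is covered by $Cr^{\kappa-n}$ balls of radius $r$, and the doubled balls cover $\NN_r$. Thus $|\NN_r|\leq Cr^\kappa$. In particular $|\Sigma|=0$, and $E(r)\to0$ as $r\to0$ by Lemma \ref{lem-error}.

Let $\vp\in\Sch(\R^n)$ and $0<r\leq1$. We have $\rho_r*(-\D)^\gamma\vp=r^{-2\gamma}K_r*\vp$. By Fubini's theorem, which \eqref{weight} justifies, and by \eqref{mollified},
\begin{equation}\label{identity}
\begin{split}
\int_{\R^n}u\,\big(\rho_r*(-\D)^\gamma\vp\big)\,dx&=r^{-2\gamma}\int_{\R^n}(K_r*u)\,\vp\,dx\\
&=\int_{\{d>r\}}(\rho_r*F)\,\vp\,dx+O(E(r)).
\end{split}
\end{equation}
By \eqref{decay} and \eqref{weight}, $|\rho_r*(-\D)^\gamma\vp|\leq CP$. So the left hand side is bounded, and tends to $\int u(-\D)^\gamma\vp\,dx$ as $r\to0$.

First take $\vp\geq0$ with $\vp=1$ on $\NN_2$. Since $E(r)$ is bounded, \eqref{identity} gives
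$$\int_{\{2r<d\leq1\}}F\,dx\leq\int_{\{d>r\}}(\rho_r*F)\,\vp\,dx\leq C.$$
Hence $F\in L^1(\NN_1)$. Together with \eqref{level} for $t=1$, this shows that $FP\in L^1(\R^n)$, and in particular $u\in L^p_{loc}(\R^n)$.

For general $\vp$, the last integral in \eqref{identity} now equals $\int F\,\big(\rho_r*(\vp\chi_{\{d>r\}})\big)\,dx$. The function multiplying $F$ is bounded in absolute value by $CP$ and converges to $\vp$ off $\Sigma$. Since $E(r)\to0$, dominated convergence turns \eqref{identity} into \eqref{weak}.
\end{proof}

\subsection{The borderline exponent}

\begin{proof}[Proof of Theorem \ref{thm-volume}]
Lemma \ref{lem-error} with $\kappa=2\gamma p'$ shows that $E(r)$ is bounded. As above, this gives $FP\in L^1(\R^n)$, and it only remains to check that $E(r)\to0$.

Let $0<2r<\delta\leq1$ and split $u$ into its parts on and off $\NN_\delta$. To the first part we apply the inequalities of H\"older and Young. For the second, note that
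$$r^{-2\gamma}P_r(x-y)\leq|x-y|^{-n-2\gamma}\leq C_\delta P(y)\qquad\text{for }x\in\NN_r,\ y\notin\NN_\delta.$$
We obtain
$$E(r)\leq Cr^{-2\gamma}|\NN_r|^{1/p'}\|u\|_{L^p(\NN_\delta)}+C_\delta|\NN_r|\leq C\|u\|_{L^p(\NN_\delta)}+C_\delta|\NN_r|,$$
with $C$ independent of $\delta$. Let $r\to0$ and then $\delta\to0$.
\end{proof}

\section{Superharmonicity}\label{sec-super}

The idea is to integrate \eqref{mollified} over all scales, as in Calder\'on's reproducing formula \cite{Cal}.

\begin{proof}[Proof of Theorem \ref{thm-super}]
By Theorems \ref{thm-main} and \ref{thm-volume} we may take $\Sigma=\emptyset$. We may also assume that $u$ is non-trivial. Now \eqref{mollified} holds everywhere, and Proposition \ref{prop} becomes
\begin{equation}\label{global}
P_r*u\leq Cr^{-\alpha}\qquad\text{in }\R^n,\text{ for all }r>0.
\end{equation}
In particular $\int_{B_r}u\,dx\leq Cr^{n-\alpha}$, so $u\in L_\sigma(\R^n)$ for every $\sigma>0$.

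Define
$$\Phi(x):=\int_1^\infty K_r(x)\,\frac{dr}r=\int_0^1t^{n-1}K(tx)\,dt.$$
This function is bounded. Since $K$ is radial and $\int K=\widehat K(0)=0$, we also have $\Phi(x)=-\int_1^\infty t^{n-1}K(tx)\,dt$ for $x\neq0$. Hence $|\Phi|\leq CP$. Multiply \eqref{mollified} by $r^{2\gamma-1}$ and integrate over $r>\ve$. The integrals converge absolutely by \eqref{global}, and we get
$$\left(\int_\ve^\infty r^{2\gamma-1}\rho_r\,dr\right)*F=\Phi_\ve*u.$$
As $\ve\to0$, the kernel on the left increases to a function that is radial, homogeneous of degree $2\gamma-n$, and finite and positive off the origin. So the left hand side increases to $c\,I_{2\gamma}F$ for some $c>0$. The right hand side tends to $bu$ in $L^1(B_R)$ for every $R$, where $b=\int\Phi$. Indeed, $u\chi_{B_{2R}}$ is integrable, and the rest of $u$ contributes $O(\ve^{2\gamma})$ on $B_R$. Therefore $bu=c\,I_{2\gamma}F$ a.e.

Let $0<\sigma\leq\gamma$ and $\vp\in C_c^\infty(\R^n)$. Since $I_{2\gamma}F\in L_\sigma(\R^n)$, estimate \eqref{decay} allows us to use Fubini's theorem:
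$$b\int_{\R^n}u\,(-\D)^\sigma\vp\,dx=c\int_{\R^n}F\,I_{2\gamma}(-\D)^\sigma\vp\,dx=c\int_{\R^n}F\,I_{2\gamma-2\sigma}\vp\,dx.$$
The second equality follows by comparing symbols. Taking $\sigma=\gamma$ and using \eqref{weak}, we find $b=c$. For $\sigma<\gamma$, Tonelli's theorem with $\vp\geq0$ shows that $I_{2\gamma-2\sigma}F$ is locally integrable. The last integral then equals $\int\vp\,I_{2\gamma-2\sigma}F\,dx$ for every $\vp$, which completes the proof.
\end{proof}

\begin{rem}
For $\Sigma=\emptyset$, integrating \eqref{mollified} over $B_{2r}$ and using \eqref{global} gives $\int_{B_r}u^p\,dx\leq Cr^{n-2\gamma p'}$. Thus $u=0$ a.e.\ if $1<p<\frac n{n-2\gamma}$, which is \cite[Proposition 1.2]{AGHW}.
\end{rem}

\section{Appendix: decay of the fractional Laplacian}

We verify \eqref{decay} by means of the classical finite difference formula, for which see also \cite{AJS}. Fix an integer $m>\sigma$, let $\tau_h\vp=\vp(\cdot+h)$, and set $\delta_h=(2-\tau_h-\tau_{-h})^m$. The symbol of $\delta_h$ is $(2-2\cos(h\cdot\xi))^m$. By rotation and scaling, its integral against $|h|^{-n-2\sigma}\,dh$ equals $c|\xi|^{2\sigma}$ with $0<c<\infty$. Fourier inversion therefore gives
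$$c\,(-\D)^\sigma\vp(x)=\int_{\R^n}\frac{\delta_h\vp(x)}{|h|^{n+2\sigma}}\,dh.$$
This is bounded because $|\delta_h\vp|\leq C\min\{1,|h|^{2m}\}$, so we may assume $|x|\geq1$. For $|h|\leq\frac{|x|}{2m}$,
$$|\delta_h\vp(x)|\leq C|h|^{2m}\sup_{|y|\geq|x|/2}|D^{2m}\vp(y)|\leq C|h|^{2m}|x|^{-n-2m},$$
and this region contributes at most $C|x|^{-n-2\sigma}$. For $|h|>\frac{|x|}{2m}$, expand $\delta_h\vp(x)$ as a linear combination of the values $\vp(x+jh)$ with $|j|\leq m$. The term $j=0$ contributes at most $C|\vp(x)||x|^{-2\sigma}$, and each of the others at most $C\|\vp\|_{L^1}|x|^{-n-2\sigma}$. This proves \eqref{decay}.

\begin{thebibliography}{99}
\small

\bibitem{AJS}
N. Abatangelo, S. Jarohs, A. Salda\~na. Positive powers of the Laplacian: from hypersingular integrals to boundary value problems. arXiv:1709.00976.

\bibitem{AGHW}
W. Ao, M.d.M. Gonz\'alez, A. Hyder, J. Wei. Removability of singularities and superharmonicity for some fractional Laplacian equations. arXiv:2001.11683.

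\bibitem{BP}
P. Baras, M. Pierre. Singularit\'es \'eliminables pour des \'equations semi-lin\'eaires. {\em Ann. Inst. Fourier} 34 (1984), no. 1, 185--206.

\bibitem{BV}
M. Bonforte, J. L. V\'azquez. Quantitative local and global a priori estimates for fractional nonlinear diffusion equations. {\em Adv. Math.} 250 (2014), 242--284.

\bibitem{Cal}
A. P. Calder\'on. Intermediate spaces and interpolation, the complex method. {\em Studia Math.} 24 (1964), 113--190.

\bibitem{CDQ}
D. Cao, W. Dai, G. Qin. Super poly-harmonic properties, Liouville theorems and classification of nonnegative solutions to equations involving higher-order fractional Laplacians. arXiv:1905.04300.

\bibitem{CG}
S.-Y. A. Chang, M.d.M. Gonz\'alez. Fractional Laplacian in conformal geometry. {\em Adv. Math.} 226 (2011), no. 2, 1410--1432.

\bibitem{DF}
M. D'Abbicco, K. Fujiwara. A test function method for evolution equations with fractional powers of the Laplace operator. arXiv:2005.12056.

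\bibitem{DY}
X. Du, H. Yang. Local behavior of positive solutions of higher order conformally invariant equations with a singular set. arXiv:2005.11998.

\bibitem{KLV}
A. K\"aenm\"aki, J. Lehrb\"ack, M. Vuorinen. Dimensions, Whitney covers, and tubular neighborhoods. {\em Indiana Univ. Math. J.} 62 (2013), no. 6, 1861--1889.

\bibitem{LX}
Y. L\"u, M. Xu. Classification of isolated singularities for the Serrin-critical fractional Laplacian equation. arXiv:2612.31915.

\bibitem{MP}
E. Mitidieri, S. I. Pohozaev. A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities. {\em Proc. Steklov Inst. Math.} 234 (2001), 1--362.

\bibitem{WX}
J. Wei, X. Xu. Classification of solutions of higher order conformally invariant equations. {\em Math. Ann.} 313 (1999), no. 2, 207--228.

\bibitem{Yang}
H. Yang. Liouville-type theorems, radial symmetry and integral representation of solutions to Hardy--H\'enon equations involving higher order fractional Laplacians. arXiv:2109.09441.

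\end{thebibliography}
\end{document}
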